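\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem*{xpl}{Example}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\HH{{\mathcal H}}
\def\CP{{\mathbb C \mathbb P}}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}
\title{Complex Surfaces, Minimal Volumes,\\ and Real Hyperbolic Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A bound on the curvature of a compact manifold often forces its volume to be large. This article concerns how large the volume must be when the manifold is a complex surface of general type and the bound is on the sectional curvature. Our main purpose is to disprove a conjecture of LeBrun, which predicts that the complex hyperbolic metrics are the most economical ones. We also obtain new lower bounds, which determine Gromov's minimal volume of a product of two hyperbolic Riemann surfaces to within a factor of $29/25$.

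To state the problem, let $M$ be a smooth closed $4$-manifold, and write $K$ and $s$ for the sectional and scalar curvatures of a metric $g$ on $M$. Set
\begin{eqnarray*}
\Vol_{|K|}(M)&=&\inf\,\{\Vol(M,g)~|~ -1\leq K\leq 1\},\\
\Vol_{K}(M)&=&\inf\,\{\Vol(M,g)~|~ K\geq -1\},\\
\Vol_{s}(M)&=&\inf\,\{\Vol(M,g)~|~ s\geq -12\},
\end{eqnarray*}
so that $\Vol_{|K|}\geq \Vol_K\geq \Vol_s$. The first of these is the {\em minimal volume} of Gromov \cite{gromov}. If $M$ is real hyperbolic, Besson, Courtois and Gallot \cite{bcg} showed that the hyperbolic metric realizes both $\Vol_{|K|}$ and $\Vol_K$. If $M$ is instead a complex surface of general type, with minimal model $X$, LeBrun \cite{lno,lric} used Seiberg-Witten theory to prove that
\begin{equation}\label{vols}
\Vol_s(M)=\frac{2\pi^2}{9}\,c_1^2(X)
\end{equation}
and that
\begin{equation}\label{ninefourths}
\Vol_K(M)\geq \frac94\,\Vol_s(M).
\end{equation}
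Now a complex hyperbolic metric with $-1\leq K\leq -1/4$ has $s=-6$, and its volume is $4\Vol_s(M)$. This led him to the following prediction \cite[\S 5]{lric}.

\begin{conj}[LeBrun]
Every complex surface $M$ of general type satisfies
$$\Vol_K(M)\geq 4\Vol_s(M),$$
and equality characterizes the complex hyperbolic surfaces.
\end{conj}

We will see that the conjecture fails for the most familiar surfaces of general type, and that it still fails if the curvature is bounded on both sides.

\begin{main}\label{products}
Let $M$ be the product of two compact Riemann surfaces of genus $\geq 2$. Then
$$\frac{100\pi^2}{87}\,\chi(M)\leq \Vol_{|K|}(M)\leq \frac{4\pi^2}{3}\,\chi(M).$$
In particular, $\Vol_K(M)\leq \Vol_{|K|}(M)\leq 3\Vol_s(M)$, and the conjecture is false.
\end{main}

For comparison, the product of two metrics of curvature $-1$ has volume $4\pi^2\chi(M)$, while \eqref{ninefourths} gives the lower bound $\pi^2\chi(M)$.

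One might suspect that the large fundamental groups of these examples are to blame. However, there are also infinitely many simply connected counterexamples.

\begin{main}\label{doubles}
Let $a,b\geq 2$, and let $X_{a,b}$ be the double cover of $\CP_1\times\CP_1$ branched along a smooth curve of bidegree $(4a,4b)$. Then $X_{a,b}$ is a simply connected surface with ample canonical bundle and $c_1^2=16(a-1)(b-1)$, and
$$\Vol_K(X_{a,b})\leq 3\Vol_s(X_{a,b}).$$
\end{main}

The metrics which prove these upper bounds are far from K\"ahler. Each has {\em constant} negative curvature outside a region of very small volume. This accounts for the number $3$, since a real hyperbolic metric has volume $\frac{2\pi^2}{3}(2\chi+3\tau)$, and $2\chi+3\tau=c_1^2$ on a complex surface.

The lower bound in Theorem \ref{products} is a case of a general estimate. It is expressed in terms of the invariant $\beta^2(M)\geq 0$ of \cite{lconvex}, which is the maximum of the intersection form on the convex hull of the monopole classes. We write $\overline{M}$ for $M$ with its orientation reversed.

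\begin{main}\label{lower}
Every smooth closed oriented $4$-manifold $M$ satisfies
\begin{eqnarray}
\Vol_{|K|}(M)&\geq& \frac{2\pi^2}{87}\Big[18\beta^2(M)+5(2\chi+3\tau)(M)\Big],\label{one}\\
\Vol_{|K|}(M)&\geq& \frac{4\pi^2}{87}\Big[3\beta^2(M)+3\beta^2(\overline{M})+13\chi(M)\Big].\label{two}
\end{eqnarray}
In particular, $\Vol_{|K|}\geq \frac{69}{29}\Vol_s$ for every minimal surface of general type with $b_+\geq 2$.
\end{main}

The upper bounds depend on a discovery of Martelli \cite{martelli}, who showed that the product of two surfaces of genus two contains a family of Lagrangian tori with real hyperbolic complement. Given this, the upper bound in Theorem \ref{products} follows by well-established collapsing techniques \cite{gromov,cg,yam,pp}. Theorem \ref{doubles} needs more, because we must place such tori so that they pass through all the fixed points of an involution. We therefore include a complete account of the polytope construction behind Martelli's example. Theorem \ref{lower} combines the curvature estimates of \cite{lric,lconvex} with a pointwise optimization of the kind that Ville \cite{ville} and Bettiol, Kummer and Mendes \cite{bkm} applied to the Gauss-Bonnet and signature integrands.

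\section{Curvature and Monopole Classes}

We first fix our conventions and record the estimates that we will quote. Let $(M,g)$ be a closed oriented Riemannian $4$-manifold. Its Weyl tensor consists of two trace-free symmetric endomorphisms $W_\pm$ of the rank-$3$ bundles $\Lambda^\pm$. Denote the eigenvalues of $W_+$ by $\lambda_1\leq\lambda_2\leq\lambda_3$, and those of $W_-$ by $\nu_1\leq\nu_2\leq\nu_3$, so that $|W_+|^2=\sum\lambda_j^2$ and $|W_-|^2=\sum \nu_j^2$. Discarding the trace-free Ricci term from the Gauss-Bonnet formula, and using the signature formula \cite{besse}, we obtain
\begin{eqnarray}
\int_M\Big(\frac{s^2}{24}+|W_+|^2+|W_-|^2\Big)d\mu&\geq& 8\pi^2\chi(M),\label{gb}\\
\int_M\Big(\frac{s^2}{24}+2|W_+|^2\Big)d\mu&\geq& 4\pi^2(2\chi+3\tau)(M).\label{ht}
\end{eqnarray}

When $b_+(M)\geq 2$, a {\em monopole class} is the real first Chern class of a spin$^c$ structure whose Seiberg-Witten equations are solvable for each metric on $M$. There are only finitely many such classes. Following \cite{lconvex}, let $\beta^2(M)$ be the largest value of ${\bf v}\cdot{\bf v}$ as ${\bf v}$ ranges over their convex hull. We put $\beta^2(M)=0$ if there are no monopole classes, or if $b_+(M)\leq 1$. On a K\"ahler surface with $b_+\geq 2$, the class $c_1$ is a monopole class \cite{witten}, so that
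\begin{equation}\label{kahler}
\beta^2(M)\geq c_1^2(M).
\end{equation}

\begin{prop}[LeBrun]\label{sw}
Every metric on a closed oriented $4$-manifold $M$ satisfies
$$\int_M (s+3\lambda_1)^2d\mu\geq 72\pi^2\beta^2(M),\qquad
\int_M (s+3\nu_1)^2d\mu\geq 72\pi^2\beta^2(\overline{M}).$$
\end{prop}
\begin{proof}
For the first inequality we may assume that $M$ has monopole classes. It is shown in \cite[\S 2]{lric} that each monopole class ${\bf a}$ satisfies
$$\int_M\Big(\frac23 s+2\lambda_1\Big)^2d\mu\geq 32\pi^2({\bf a}^+)^2,$$
where ${\bf a}^+$ is the self-dual part of the harmonic representative of ${\bf a}$. As in \cite[\S 4]{lconvex}, the function ${\bf v}\mapsto({\bf v}^+)^2$ is convex and is bounded below by ${\bf v}\cdot{\bf v}$, so some monopole class has $({\bf a}^+)^2\geq\beta^2(M)$. The second inequality follows by reversing the orientation.
\end{proof}

The next lemma says that these integrands cannot be large at the points where those of \eqref{gb} and \eqref{ht} are largest.

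\begin{lem}\label{simplex}
At any point where $|K|\leq 1$, the quantities
\begin{eqnarray*}
F_1&=&(s+3\lambda_1)^2+5\Big(\frac{s^2}{24}+2|W_+|^2\Big),\\
F_2&=&\frac{(s+3\lambda_1)^2+(s+3\nu_1)^2}{3}+13\Big(\frac{s^2}{24}+|W_+|^2+|W_-|^2\Big)
\end{eqnarray*}
are both at most $174$.
\end{lem}
\begin{proof}
If $\varphi\in\Lambda^+$ and $\psi\in\Lambda^-$ have unit length, then $(\varphi\pm\psi)/\sqrt2$ represent two tangent planes, whose sectional curvatures have average
$$\frac{s}{12}+\frac{W_+(\varphi,\varphi)+W_-(\psi,\psi)}{2}.$$
Hence the six numbers
$$1+\frac{s}{12}+\frac{\lambda_1+\nu_1}{2},\qquad 1-\frac{s}{12}-\frac{\lambda_3+\nu_3}{2},$$
$$\frac{\lambda_2-\lambda_1}{2},\qquad \frac{\lambda_3-\lambda_2}{2},\qquad
\frac{\nu_2-\nu_1}{2},\qquad \frac{\nu_3-\nu_2}{2}$$
are non-negative. They add up to $2$, and they determine $(s,\lambda,\nu)$ because $W_\pm$ are trace-free. Thus $(s,\lambda,\nu)$ lies in a $5$-simplex, whose vertices are found by setting five of the six numbers equal to zero. The functions $F_1$ and $F_2$ are convex in $(s,\lambda,\nu)$, and their values at the vertices are as follows:
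$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
s&\lambda&\nu&F_1&F_2\\ \hline
\pm 12&0&0&174&174\\
-4&(-\frac43,-\frac43,\frac83)&0&174&174\\
4&(-\frac83,\frac43,\frac43)&0&126&158\\
-4&0&(-\frac43,-\frac43,\frac83)&\frac{58}{3}&174\\
4&0&(-\frac83,\frac43,\frac43)&\frac{58}{3}&158
\end{array}
$$
A convex function on a simplex attains its maximum at a vertex, so the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
If $|K|\leq 1$, then Lemma \ref{simplex}, Proposition \ref{sw} and inequalities (\ref{gb}--\ref{ht}) give
\begin{eqnarray*}
174\Vol(M,g)&\geq&72\pi^2\beta^2(M)+20\pi^2(2\chi+3\tau)(M),\\
174\Vol(M,g)&\geq&24\pi^2\beta^2(M)+24\pi^2\beta^2(\overline M)+104\pi^2\chi(M).
\end{eqnarray*}
These are \eqref{one} and \eqref{two}. For a minimal surface of general type with $b_+\geq2$, inequalities \eqref{one} and \eqref{kahler} yield $\Vol_{|K|}\geq\frac{46\pi^2}{87}c_1^2$, and the right-hand side equals $\frac{69}{29}\Vol_s$ by \eqref{vols}.
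\end{proof}

\section{Cusps and Caps}

We now turn to upper bounds. A complete hyperbolic $4$-manifold $H$ of finite volume has finitely many ends. Each is a cusp $[0,\infty)\times Y$ with metric $dt^2+e^{-2t}h_0$, where $(Y,h_0)$ is a closed flat $3$-manifold. Deleting the interiors of the cusps leaves a compact manifold-with-boundary $N$, which we call a {\em hyperbolic core}. The Gauss-Bonnet formula remains valid in this setting \cite{kz}, and says that
$$\Vol(H)=\frac{4\pi^2}{3}\chi(N).$$
In this section we show that certain pieces can be attached to $N$ at no cost in volume.

\begin{defn}
A {\em cap} is a compact connected oriented $4$-manifold $Z$ with connected non-empty boundary, which admits a non-trivial smooth circle action preserving some flat metric on $\partial Z$.
\end{defn}

The simplest cap is $T^2\times B^2$, where $B^2$ is the closed disk. The following lemma is the usual collapse along a group action \cite{yam}, with attention paid to the boundary.

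\begin{lem}\label{cap}
Let $Z$ be a cap, and let $\delta>0$. Then $Z$ carries a metric with $K\geq -1$ which is a product near the boundary, for which $\partial Z$ is flat, and for which both $Z$ and $\partial Z$ have volume less than $\delta$. If $Z=T^2\times B^2$, we can also arrange that $|K|\leq 1$.
\end{lem}
\begin{proof}
Choose an invariant metric $g$ which has the form $dt^2+h$ on an equivariant collar, with $h$ flat, and rescale it so that $K\geq -1$. Let $\xi$ generate the action, with period $2\pi$. The product of $Z$ with a circle of radius $\varepsilon$ has $K\geq -1$. Its quotient by the diagonal circle action is $Z$, with the metric
$$g_\varepsilon=g-\frac{\xi^\flat\otimes\xi^\flat}{\varepsilon^2+|\xi|^2}.$$
By O'Neill's formula, $g_\varepsilon$ has $K\geq -1$ as well. A Killing field on a closed flat manifold is parallel, so on the collar $g_\varepsilon=dt^2+h_\varepsilon$, where $h_\varepsilon$ is parallel with respect to $h$, and hence flat. The volume forms of $Z$ and $\partial Z$ have both been multiplied by $\varepsilon/\sqrt{\varepsilon^2+|\xi|^2}$. The zero set of $\xi$ has codimension at least two, and so in particular the parallel field $\xi|_{\partial Z}$ is non-zero. Both volumes therefore tend to zero with $\varepsilon$, by dominated convergence.

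For $T^2\times B^2$, fix instead a metric on $B^2$ with $|K|\leq 1$ which is cylindrical near the boundary, and take its product with a sufficiently small flat torus.
\end{proof}

\begin{prop}\label{fill}
Suppose that the closed oriented $4$-manifold $M$ is obtained from a hyperbolic core $N$ by attaching a cap to each boundary component, using arbitrary diffeomorphisms. Then
$$\Vol_K(M)\leq \frac{4\pi^2}{3}\chi(N).$$
If every cap is $T^2\times B^2$, the same bound holds for $\Vol_{|K|}(M)$.
\end{prop}
\begin{proof}
Fix $\eta\in(0,1)$. Choose $T_0>1$ and a smooth function $\psi:\RR\to[0,1]$ with $0\leq\psi'\leq\eta$, such that $\psi(t)=0$ for $t\leq 1$ and $\psi(t)=1$ for $t\geq T_0$. If $h$ is a flat metric on a $3$-manifold and
$$f(t)=\exp\Big(-\int_0^t\kappa(u)\,du\Big),$$
then the sectional curvatures of $dt^2+f^2h$ lie between $\kappa'-\kappa^2$ and $-\kappa^2$. Thus $|K|\leq 1+\eta$ whenever $0\leq\kappa\leq 1$ and $|\kappa'|\leq\eta$.

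Let $(Y,h_0)$ be a boundary component of $N$, and let $Z$ be its cap. Give $Z$ the metric of Lemma \ref{cap}, for some $\delta>0$, and let $h_1$ be the resulting flat metric on $Y$. By Bieberbach's theorem, the identity of $Y$ is homotopic to an affine diffeomorphism $(Y,h_0)\to(Y,h_1)$. Closed orientable flat $3$-manifolds are Haken, so these two maps are isotopic \cite{wald}. After changing the attaching map by an isotopy, we may therefore assume that $h_0$ and $h_1$ have the same Levi-Civita connection. For any sufficiently small $\varepsilon>0$, we now join $N$ to $Z$ by means of three cylinders.

To $N$ we attach $[0,T]\times Y$ with the metric $dt^2+f^2h_0$, where $\kappa(t)=\psi(T-t)$. Since $f(T)$ depends continuously on $T$ and tends to zero as $T\to\infty$, we can choose $T>T_0$ so that $f(T)=\varepsilon$. This metric is that of the cusp for $t\leq T-T_0$, and it equals $dt^2+\varepsilon^2h_0$ near $t=T$. Its volume exceeds that of the cusp by at most $T_0e^{-3(T-T_0)}\Vol(Y,h_0)$, which tends to zero with $\varepsilon$.

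To $Z$ we attach $[0,T']\times Y$ with the metric $dt^2+f^2h_1$, where now $\kappa(t)=\psi(t)\psi(T'-t)$, and $T'>2T_0$ is chosen so that $f(T')=\varepsilon$. This metric is a product near both ends. Since $f(t)\leq\min(1,e^{2T_0-t})$, its volume is at most $(2T_0+1)\delta$, whatever the value of $\varepsilon$.

It remains to pass from $\varepsilon^2h_0$ to $\varepsilon^2h_1$. For this we use the metric
$$dt^2+\varepsilon^2\Big[\big(1-\psi(t/\ell)\big)h_0+\psi(t/\ell)\,h_1\Big],\qquad 0\leq t\leq (T_0+1)\ell .$$
In local affine coordinates on $Y$, its coefficients depend on $t$ alone. Rescaling these coordinates shows that it is locally isometric to $\ell^2$ times the metric with $\varepsilon=\ell=1$. We may thus fix $\ell$, independently of $\varepsilon$, so that $|K|\leq 1$. The volume of this cylinder is then $O(\varepsilon^3)$.

Carry this out at each boundary component, choosing first $\delta$ and then $\varepsilon$ to be small. The result is a smooth metric $g$ on $M$ with $K\geq-(1+\eta)$ and
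$$\Vol(M,g)\leq\frac{4\pi^2}{3}\chi(N)+\eta .$$
If every cap is $T^2\times B^2$, then moreover $|K|\leq 1+\eta$. Now replace $g$ by $(1+\eta)g$, and let $\eta\to0$.
\end{proof}

\section{Pentagons and Hyperbolic Polytopes}

It remains to find hyperbolic cores inside complex surfaces. Following Martelli \cite{martelli}, we do so by comparing two right-angled polytopes, one in real hyperbolic space $\HH^4$ and the other in the product $\HH^2\times\HH^2$ of two hyperbolic planes. The indices $i,j,m$ will range over $\ZZ_5$.

The first polytope is well known \cite{rt,pv}. Equip $\RR^5$ with the Lorentzian form
$$q(x)=\sum x_i^2-\Big(\sum x_i\Big)^2,$$
and identify $\HH^4$ with the ball $\{q<0\}$ in the hyperplane $\sum x_i=1$. Let $P$ be the polytope in this hyperplane defined by the ten inequalities
$$x_i+x_j\geq 0,\qquad i\neq j,$$
and label its facets by the corresponding pairs $\{i,j\}$. A point of $P$ has at most one negative coordinate, and if $x_i=-t<0$, then
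$$x=t({\bf 1}-2e_i)+\sum_{j\neq i}(x_j-t)e_j$$
with $x_j-t\geq0$. Here the $e_j$ are the standard basis vectors, and ${\bf 1}$ is their sum. It follows that $P$ has five vertices $\frac13({\bf 1}-2e_i)$, which lie in $\HH^4$, and five vertices $e_m$, which lie on the sphere at infinity. The vertex $\frac13({\bf 1}-2e_i)$ belongs to the four facets whose labels contain $i$, and $e_m$ belongs to the six facets whose labels omit $m$. In particular, facets with disjoint labels meet only at infinity. The form dual to $q$ has matrix $\delta_{ij}-\frac14$, so facets whose labels share one index are orthogonal. Thus $P$ is a right-angled hyperbolic polytope of finite volume. Let $\hat P$ be obtained from $P$ by deleting small open horoballs at the five ideal vertices.

The second polytope is $Q=D\times D'$, where $D$ and $D'$ are regular right-angled pentagons in $\HH^2$. Number their vertices $v_i$ and $v_i'$ in such a way that their sides are
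$$A_m=[v_{m-1},v_{m+1}]\subset D,\qquad A'_m=[v'_{m-2},v'_{m+2}]\subset D'.$$
Label the facet $A_m\times D'$ by $\{m-1,m+1\}$, and the facet $D\times A'_m$ by $\{m-2,m+2\}$. Each pair in $\ZZ_5$ then labels exactly one facet of $Q$. Now consider the five square faces
$$S_m=A_m\times A'_m .$$
The vertex $(v_i,v_j')$ belongs to $S_m$ iff $i=m\pm1$ and $j=m\pm2$. The four choices of sign give the four non-zero values of $j-i$. Hence each vertex with $i\neq j$ lies on exactly one of the squares, and those with $i=j$ lie on none. The squares are therefore disjoint. Let $\hat Q$ be obtained from $Q$ by deleting their open $\epsilon$-neighborhoods, for some small $\epsilon>0$.

\begin{lem}\label{same}
As manifolds with corners, $\hat P$ and $\hat Q$ are diffeomorphic to simple convex polytopes. These polytopes are combinatorially equivalent, by an equivalence which preserves the labels of the ten original facets.
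\end{lem}
\begin{proof}
Using the Klein model of $\HH^2$, we may regard $Q$, like $P$, as a convex Euclidean polytope. Let $P^*$ and $Q^*$ be the convex polytopes obtained by cutting off the $e_m$ and the $S_m$ with nearby affine hyperplanes. Near $e_m$, the radial vector field is tangent to the faces of $P$, and is transverse both to the horosphere and to the cutting hyperplane. Near $S_m$, the gradient of the squared distance to $S_m$ in $\HH^2\times\HH^2$ has the corresponding properties. Sliding along the flow lines gives diffeomorphisms $\hat P\cong P^*$ and $\hat Q\cong Q^*$.

A convex polytope is determined combinatorially by which facets contain which vertices, so it is enough to compare these incidences. There are three ways to partition $\ZZ_5-\{m\}$ into two pairs. For each of them, the two corresponding linear forms $x_i+x_j$ add up to $1-x_m$. The $m^{\rm th}$ new facet of $P^*$ is therefore a cube, whose three pairs of opposite faces correspond to the three partitions. Thus the vertices of $P^*$ are given by the following sets of facets:
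\begin{itemize}
\item for each $i$, the four facets whose labels contain $i$;
\item for each $m$, the $m^{\rm th}$ new facet, together with one pair from each of the three partitions of $\ZZ_5-\{m\}$.
\end{itemize}

The vertices of $Q$ which survive in $Q^*$ are the $(v_i,v_i')$, and these are exactly as in the first item. The new facet which replaces $S_m$ is a cube $S_m\times[0,1]$. Its pairs of opposite faces lie on the facets coming from
$$A_m \mbox{ and } A'_m,\qquad A_{m+2}\mbox{ and }A_{m-2},\qquad A'_{m+1}\mbox{ and }A'_{m-1}.$$
When $m=0$, the labels of these facets are
$$\{1,4\},\{2,3\};\qquad \{1,3\},\{2,4\};\qquad \{3,4\},\{1,2\}.$$
These are the three partitions of $\ZZ_5-\{0\}$, and the other values of $m$ follow by translation. The remaining vertices of $Q^*$ are thus exactly as in the second item.
\end{proof}

From now on, we regard $D$, $D'$ and $Q$ as orbifolds, with all their facets as mirrors. Similarly, $\hat P$ and $\hat Q$ are orbifolds-with-boundary, in which the ten original facets are mirrors and the five new ones form the boundary.

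\begin{prop}\label{core}
Let $N$ be a compact connected smooth $4$-manifold with boundary which admits a smooth orbifold covering $N\to\hat Q$. Then $N$ is diffeomorphic to a hyperbolic core.
\end{prop}
\begin{proof}
By Lemma \ref{same}, barycentric subdivision gives smooth triangulations of $\hat Q$ and $\hat P$, together with a simplicial isomorphism $\hat Q\to\hat P$ which takes mirrors to mirrors. All the mirrors meet at right angles on both sides, so this is an isomorphism of topological orbifolds. The orbifold fundamental group of $\hat P$ is the group generated by the reflections of $\HH^4$ in the facets of $P$. The covering $N$ thus corresponds to a finite-index subgroup $\Gamma$ of this group, and $\Gamma$ acts freely because $N$ is a manifold. Hence $\HH^4/\Gamma$ is a complete hyperbolic manifold of finite volume, and the preimage $N'$ of $\hat P$ in it is a hyperbolic core.

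Our triangulations lift to isomorphic smooth triangulations of $N$ and $N'$. But a compact piecewise-linear $4$-manifold has only one compatible smooth structure, up to diffeomorphism \cite{munkres,cerf}. So $N$ and $N'$ are diffeomorphic.
\end{proof}

Suppose now that $p:\Sigma\to D$ and $p':\Sigma'\to D'$ are orbifold coverings by closed connected oriented surfaces, which we equip with the pulled-back hyperbolic metrics. The preimage of a side of a pentagon is a disjoint union of simple closed geodesics, which we call {\em walls}. Because the squares $S_m$ are disjoint,
\begin{equation}\label{link}
L=\bigcup_m\, p^{-1}(A_m)\times p'^{-1}(A'_m)\subset\Sigma\times\Sigma'
\end{equation}
is a disjoint union of embedded tori. Each is the product of two walls, and so has trivial normal bundle. Let $E$ be the complement of the open $\epsilon$-neighborhood of $L$. Then $E$ is connected, $p\times p':E\to\hat Q$ is an orbifold covering, and $\chi(E)=\chi(\Sigma\times\Sigma')$.

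\begin{proof}[Proof of Theorem \ref{products}]
Let $\gamma_1,\gamma_2,\gamma_3$ be a basis of $\ZZ_2^3$, and map the reflections in the five sides of a right-angled pentagon, taken in cyclic order, to $\gamma_1,\gamma_2,\gamma_1,\gamma_2,\gamma_3$. The kernel of the resulting homomorphism acts freely on $\HH^2$ and preserves orientation. The quotient is tiled by eight pentagons of area $\pi/2$, and so has genus two. Every closed oriented surface of genus $\geq2$ covers this one, and is therefore an orbifold cover of the pentagon.

Thus $M$ is diffeomorphic to a product $\Sigma\times\Sigma'$ as above, which is the union of $E$ and copies of $T^2\times B^2$. Propositions \ref{core} and \ref{fill} now show that
$$\Vol_{|K|}(M)\leq\frac{4\pi^2}{3}\chi(M).$$
Since $c_1^2(M)=2\chi(M)$, the right-hand side equals $3\Vol_s(M)$ by \eqref{vols}.

For the lower bound, note that $\overline{M}$ is also a product of Riemann surfaces, and that $b_\pm(M)\geq2$. By \eqref{kahler}, both $\beta^2(M)$ and $\beta^2(\overline M)$ are at least $2\chi(M)$. Inequality \eqref{two} therefore gives $\Vol_{|K|}(M)\geq\frac{100\pi^2}{87}\chi(M)$.
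\end{proof}

To get simply connected examples, we will divide $\Sigma\times\Sigma'$ by the product of two hyperelliptic involutions. The next lemma allows us to keep all the resulting singularities out of the hyperbolic part.

\begin{lem}\label{hyper}
Let $\sigma_0$ be any side of the pentagon $D$, and let $a\geq 2$. Then there is an orbifold covering $p:\Sigma\to D$, where $\Sigma$ is a hyperelliptic Riemann surface of genus $2a-1$ whose hyperelliptic involution $\iota$ has the following properties:
\begin{itemize}
\item[\rm (i)] $p\circ\iota=p$;
\item[\rm (ii)] every fixed point of $\iota$ lies in $p^{-1}(\sigma_0)$; and
\item[\rm (iii)] every wall preserved by $\iota$ contains a fixed point of $\iota$.
\end{itemize}
\end{lem}
\begin{proof}
Name the sides of $D$ in cyclic order as $\sigma_0,\ldots,\sigma_4$. Reflecting $D$ in $\sigma_2$ produces a right-angled hexagon, in which the doubles of $\sigma_1$ and $\sigma_3$ are opposite sides. By reflecting repeatedly in these two sides, form a row of $2a-2$ hexagons which begins and ends with a double of $\sigma_1$. Their union $R$ is a right-angled polygon, symmetric about an axis made of copies of $\sigma_2$. It has $4a-4$ vertices lying over $\sigma_0\cap\sigma_4$, four vertices lying over $\sigma_0\cap\sigma_1$, and no others.

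The double of $R$ is a sphere with $4a$ cone points of angle $\pi$, and is an orbifold cover of $D$. Let $\Sigma$ be the double cover of this sphere branched at the cone points, and let $\iota$ be its deck transformation. Then $\Sigma$ is a smooth hyperbolic surface of genus $2a-1$, and (i) and (ii) hold.

A wall of $\Sigma$ lies either over a side of $R$, or over a chord of $R$ made of sides of pentagons. In the first case it contains fixed points of $\iota$. In the second case, the chord is either the axis of $R$ or is perpendicular to the axis. The axis has $2a$ vertices of $R$ on each side, and by symmetry each perpendicular chord also has an even number of vertices on each side. The double of the chord therefore lifts to two disjoint circles in $\Sigma$, which are interchanged by $\iota$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{doubles}]
Apply Lemma \ref{hyper} to $A_0\subset D$ and the integer $a$, and again to $A'_0\subset D'$ and the integer $b$. We obtain hyperelliptic curves $(\Sigma,\iota)$ and $(\Sigma',\iota')$. The involution $\jmath=\iota\times\iota'$ has $16ab$ isolated fixed points. Let $X$ be the minimal resolution of the nodal surface
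$$X_0=(\Sigma\times\Sigma')/\jmath .$$

We first identify $X$. The surface $X_0$ is the double cover of $\CP_1\times\CP_1$ branched along $4a$ lines of one ruling and $4b$ lines of the other. Perturbing this branch curve to a smooth one, and using simultaneous resolution of nodes \cite{atiyah}, we see that $X$ is orientedly diffeomorphic to $X_{a,b}$. The canonical bundle of $X_{a,b}$ is the pull-back of ${\mathcal O}(2a-2,2b-2)$. It is therefore ample, and
$$c_1^2(X_{a,b})=16(a-1)(b-1)=\chi(\Sigma\times\Sigma').$$
The orbifold fundamental groups of $\Sigma/\iota$ and $\Sigma'/\iota'$ are generated by half-turns $r_k$ and $r_l'$ of $\HH^2$, and $X_0$ is the quotient of $\HH^2\times\HH^2$ by the group of pairs of words whose lengths have equal parity. This group is generated by the elements $(r_k,r_l')$, each of which has a fixed point. Hence $X_0$ is simply connected \cite{arm}, and so is its resolution $X$.

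Next, consider the tori $L$ of \eqref{link} and their exterior $E$. By (i), both are preserved by $\jmath$. By (ii), all the fixed points of $\jmath$ lie over the square $S_0$, and thus belong to $L$. Hence $N=E/\jmath$ is a manifold which covers the orbifold $\hat Q$. By Proposition \ref{core}, it is diffeomorphic to a hyperbolic core, and
$$\chi(N)=\frac12\chi(\Sigma\times\Sigma')=\frac12\,c_1^2(X_{a,b}).$$

We claim that the rest of $X$ consists of caps. Two tori of $L$ which are interchanged by $\jmath$ contribute one copy of $T^2\times B^2$. Suppose instead that a torus $\alpha\times\alpha'\subset L$ is preserved by $\jmath$. By (iii), the walls $\alpha$ and $\alpha'$ pass through fixed points of $\iota$ and $\iota'$, at which these involutions are half-turns. Let $u,u'$ be arc length along the two walls, measured from these points, and let $y,y'$ be the signed distances from the walls. These Fermi coordinates identify the closed $\epsilon$-neighborhood of $\alpha\times\alpha'$ with $T^2\times B^2$, in such a way that
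$$\jmath(u,u',y,y')=(-u,-u',-y,-y').$$
The corresponding piece $Z$ of $X$ is obtained by resolving the four singular points of $(T^2\times B^2)/\pm1$.

Up to a diffeomorphism which is the identity away from the singular point, the minimal resolution of $\RR^4/\pm1$ depends only on the orientation. Indeed, any two orthogonal complex structures inducing the same orientation are conjugate under the connected group $SO(4)$. We may therefore construct $Z$ using the complex coordinates
$$z=u+iu',\qquad w=y\pm iy',$$
with the sign chosen to give the correct orientation. The circle action $(z,w)\mapsto(z,e^{i\theta}w)$ is then holomorphic and commutes with $\jmath$, so it lifts to $Z$. It preserves the evident flat metric on $\partial Z=(T^2\times S^1)/\pm1$. Thus $Z$ is a cap, as claimed.

Proposition \ref{fill} and equation \eqref{vols} now give
$$\Vol_K(X_{a,b})\leq\frac{4\pi^2}{3}\chi(N)=\frac{2\pi^2}{3}c_1^2(X_{a,b})=3\Vol_s(X_{a,b}),$$
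which completes the proof.
\end{proof}

\section{Concluding Remarks}

The freedom allowed in the choice of caps provides further counterexamples.

\begin{xpl}
Let $M$ be one of the surfaces in Theorem \ref{products} or Theorem \ref{doubles}. Each cap used above has a complex structure for which rotation of the disk factor is a holomorphic circle action with a curve of fixed points. Blowing up $k$ points of this curve produces another cap. By \eqref{vols}, blowing up does not change $\Vol_s$. Hence
$$\Vol_K(M\# k\overline{\CP}_2)\leq 3\Vol_s(M\# k\overline{\CP}_2)$$
for every $k\geq0$.
\end{xpl}

On the other hand, the one-sided curvature bound in Theorem \ref{doubles} cannot be made two-sided.

\begin{xpl}
Counting the exceptional curves of the resolution shows that
$$\chi(X_{a,b})=\frac12c_1^2(X_{a,b})+24ab>2c_1^2(X_{a,b}).$$
Inequalities \eqref{two} and \eqref{kahler} therefore imply that
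$$\Vol_{|K|}(X_{a,b})>\frac{4\pi^2}{3}c_1^2(X_{a,b})=6\Vol_s(X_{a,b})\geq 2\Vol_K(X_{a,b}).$$
Imposing the upper bound $K\leq1$ thus more than doubles the minimal volume of these simply connected surfaces.
\end{xpl}

Although our results settle the conjecture, they do not identify the constant that should replace $4$. By \eqref{ninefourths} and Theorem \ref{products}, the infimum of $\Vol_K/\Vol_s$ over all surfaces of general type lies between $9/4$ and $3$. By Theorems \ref{products} and \ref{lower}, the infimum of $\Vol_{|K|}/\Vol_s$ over the minimal ones with $b_+\geq2$ lies between $69/29$ and $3$. It would be interesting to know whether the answer is $3$ in both cases. A first step would be to decide whether the upper bound in Theorem \ref{products} is sharp.

Finally, our construction does not apply to the complex hyperbolic surfaces themselves. We leave open the question of whether their locally symmetric metrics realize $\Vol_K$ or $\Vol_{|K|}$.

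\begin{thebibliography}{99}

\bibitem{arm} M.~A. Armstrong, {\em The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. 64 (1968), 299--301.

\bibitem{atiyah} M.~F. Atiyah, {\em On analytic surfaces with double points}, Proc. Roy. Soc. London Ser. A 247 (1958), 237--244.

\bibitem{besse} A.~L. Besse, {\em Einstein Manifolds}, Springer-Verlag, 1987.

\bibitem{bcg} G. Besson, G. Courtois and S. Gallot, {\em Entropies et rigidit\'es des espaces localement sym\'etriques de courbure strictement n\'egative}, Geom. Funct. Anal. 5 (1995), 731--799.

\bibitem{bkm} R.~G. Bettiol, M. Kummer and R.~A.~E. Mendes, {\em Geography of pinched four-manifolds}, arXiv:2106.02138.

\bibitem{cerf} J. Cerf, {\em Sur les diff\'eomorphismes de la sph\`ere de dimension trois $(\Gamma_4=0)$}, Lecture Notes in Math. 53, Springer-Verlag, 1968.

\bibitem{cg} J. Cheeger and M. Gromov, {\em Collapsing Riemannian manifolds while keeping their curvature bounded, I}, J. Differential Geom. 23 (1986), 309--346.

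\bibitem{gromov} M. Gromov, {\em Volume and bounded cohomology}, Publ. Math. IH\'ES 56 (1982), 5--99.

\bibitem{kz} R. Kellerhals and T. Zehrt, {\em The Gauss-Bonnet formula for hyperbolic manifolds of finite volume}, Geom. Dedicata 84 (2001), 49--62.

\bibitem{lno} C. LeBrun, {\em Four-manifolds without Einstein metrics}, Math. Res. Lett. 3 (1996), 133--147.

\bibitem{lric} C. LeBrun, {\em Ricci curvature, minimal volumes, and Seiberg-Witten theory}, Invent. Math. 145 (2001), 279--316; arXiv:math/0003068.

\bibitem{lconvex} C. LeBrun, {\em Four-manifolds, curvature bounds, and convex geometry}, arXiv:math/0611450.

\bibitem{martelli} B. Martelli, {\em Five tori in $S^4$}, arXiv preprint, 2024.

\bibitem{munkres} J. Munkres, {\em Obstructions to the smoothing of piecewise-differentiable homeomorphisms}, Ann. of Math. 72 (1960), 521--554.

\bibitem{pp} G.~P. Paternain and J. Petean, {\em Minimal entropy and collapsing with curvature bounded from below}, Invent. Math. 151 (2003), 415--450.

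\bibitem{pv} L. Potyagailo and E. Vinberg, {\em On right-angled reflection groups in hyperbolic spaces}, Comment. Math. Helv. 80 (2005), 63--73.

\bibitem{rt} J.~G. Ratcliffe and S.~T. Tschantz, {\em The volume spectrum of hyperbolic $4$-manifolds}, Experiment. Math. 9 (2000), 101--125.

\bibitem{ville} M. Ville, {\em Sur le volume des vari\'et\'es riemanniennes pinc\'ees}, Bull. Soc. Math. France 115 (1987), 127--139.

\bibitem{wald} F. Waldhausen, {\em On irreducible $3$-manifolds which are sufficiently large}, Ann. of Math. 87 (1968), 56--88.

\bibitem{witten} E. Witten, {\em Monopoles and four-manifolds}, Math. Res. Lett. 1 (1994), 769--796.

\bibitem{yam} T. Yamaguchi, {\em Collapsing and pinching under a lower curvature bound}, Ann. of Math. 133 (1991), 317--357.

\end{thebibliography}

\end{document}
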